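\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact lambda singularity in an almost ideal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-dimensional Bose gas with a momentum dependent pair interaction
is solved exactly in the thermodynamic limit. For a marginal choice of
its two coupling constants, the specific heat $c_P$ diverges
logarithmically on both sides of the condensation point, with equal
amplitudes $A=A'$. The jump of $c_P$ is proved to lie between $3.80\,A$
and $3.97\,A$; the value for liquid $^4$He is $4.15\,A$. The condensate
fraction and the inverse correlation length vanish with the exponent
$2/3$. Other couplings yield any specific heat exponent between $-1$
and $0$.
\end{abstract}

\section{Introduction}
\label{s1}
Since the work of London \cite{lo54} and Feynman \cite{fe53}, the lambda
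transition of $^4$He has been viewed as a Bose-Einstein condensation
modified by interactions. The ideal Bose gas (IBG) does not reproduce
the singularity. The measured specific heat per particle (in units of
$k_{\rm B}$) is close to
\begin{equation}
\label{e1}
c_P=\left\{\begin{array}{ll}
-A\ln|\tau|+B & (\tau>0)\\[1mm]
-A'\ln|\tau|+B' & (\tau<0)\,,
\end{array}\right.
\end{equation}
where $\tau$ is the relative temperature on an isobar,
$A\approx A'\approx0.6$, and $(B'-B)/A\approx4$. The most precise data
resolve a cusp $|\tau|^{-\alpha}$ with $\alpha=-0.0127(3)$ \cite{li03}.

Fliessbach \cite{fl00} obtained the form (\ref{e1}), for $c_V$ and with
$A=A'=3/2$, from what he called an almost ideal Bose gas. He inserted
IBG occupation numbers, with an assumed gap below the transition, into
an entropy of phase ordering. He left open the construction of a model
whose free energy can be calculated and minimized. His constants give
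$(B'-B)/A\approx-2.1$, which has the wrong sign, and his occupation
numbers retain the critical exponents of the IBG.

Here we derive Eq.~(\ref{e1}) from a partition sum. We add to the IBG a
one-body term and the pair interaction
\begin{equation}
\label{e2}
E_{\rm pair}\propto\frac gN\sum_{{\bf k},{\bf k}'}
\max(|{\bf k}|,|{\bf k}'|)\;n_{\bf k}\,n_{{\bf k}'}\,.
\end{equation}
The motivation comes from the renormalization group \cite{wi74}: at a
critical point in three dimensions, the effective coupling of modes with
momentum $k$ is proportional to $k$. For the particular kernel
(\ref{e2}), the equilibrium condition is an ordinary differential
equation. For the Hamiltonian specified in Sec.~\ref{s2.1} we prove the
following statements.
\begin{enumerate}
\item
For $0<g\le1/4$ the gas has a continuous condensation transition.
\item
For $g=1/4$, Eq.~(\ref{e1}) holds with an error
${\cal O}(|\tau|^{1-\epsilon})$ for every $\epsilon>0$, and
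\begin{equation}
\label{e3}
A=A',\qquad 3.80<\frac{B'-B}{A}<3.97\,.
\end{equation}
The condensate fraction and the inverse correlation length vanish like
$|\tau|^{2/3}$. The ratio (\ref{e3}) and two further amplitude ratios
contain no adjustable parameter.
\item
For $g<1/4$ the logarithm becomes a two-sided cusp $|\tau|^{-\alpha}$.
Every exponent $-1<\alpha<0$ occurs, including the measured one.
\end{enumerate}

The interaction (\ref{e2}) is a model assumption; it is not derived from
the forces between helium atoms. The most accurate critical numbers for
helium remain those of the experiment \cite{li03} and of numerical work
on the XY universality class \cite{ca01,ca06,ha06,ha08,ch20}. We use
them as a test. What is new, to our knowledge, is a Bose gas whose
partition sum is evaluated exactly and which has a lambda singularity
with nearly realistic exponents and amplitude ratios.

The previously solved Bose gases behave differently. The IBG and the
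mean field gas have the exponents of the spherical model
\cite{gu68,na13}. Changing the density of states can produce logarithms
when the condensation point is approached from above \cite{gu68,ca26},
but the free energy of the condensed phase stays regular. In the model
of Huang, Yang and Luttinger \cite{hu57} the condensate sets in
discontinuously. Variational principles for Hamiltonians that are
diagonal in the occupation numbers are due to van den Berg, Dorlas,
Lewis and Pul\'e \cite{be90,do93}; Sec.~\ref{s2.2} is an elementary
version of their method.

Among the approximate theories, the closest one is that of Sasaki
\cite{sa07,sa09}. His energy is quadratic in the occupation numbers,
with a kernel that is linear in small momentum differences. He treats
the resulting equations by an iteration that does not reach the
transition, and he obtains a logarithm in helium~II by regarding second
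sound as an elementary excitation. The idea of a self-consistent, scale
invariant spectrum at the lambda point goes back to Patashinskii and
Pokrovskii \cite{pa64}. The exponents that we derive for $g=1/4$ are the
ones postulated in the $\Psi$ theory of Ginzburg and Sobyanin
\cite{gi76}.

\section{Free energy}
\label{s2}
\subsection{Many-body Hamiltonian}
\label{s2.1}
Let $n(\varepsilon)=1/({\rm e}^{\varepsilon}-1)$. We fix a cutoff
$0<\Lambda<\infty$ and define
\begin{equation}
\label{e4}
M_{\rm c}(k)=\int_0^k\!dk'\,k'^2\,n(k'^2),\qquad M_0=M_{\rm c}(\Lambda).
\end{equation}
Note that $M_{\rm c}(k)\le k$. We consider $N$ bosons of mass $m$ in a
periodic cube of volume $V=Nv$. Wave numbers are measured in units of
$k_\lambda$ and energies in units of $k_{\rm B}T_\lambda$, where
\begin{equation}
\label{e5}
k_\lambda^3=\frac{2\pi^2}{vM_0}\,,\qquad
k_{\rm B}T_\lambda=\frac{\hbar^2k_\lambda^2}{2m}\,,\qquad
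\theta=1+t=\frac{T}{T_\lambda}\,.
\end{equation}
The single particle states are the plane waves with
$|{\bf k}|\le\Lambda$. A shell $dk$ contains $(N/M_0)\,k^2dk$ of them,
and $T_\lambda\propto v^{-2/3}$ is the condensation temperature of the
IBG with this cutoff. The Hamiltonian is
\begin{equation}
\label{e6}
H=\sum_{\bf k}k^2n_{\bf k}
-\frac{gN}{2M_0}\int_0^\Lambda\!dk\,
\big[\hat M(k)-M_{\rm c}(k)\big]^2+Nu_0\,,
\qquad
\hat M(k)=\frac{M_0}{N}\sum_{|{\bf k}'|\le k}n_{{\bf k}'}\,.
\end{equation}
Expanding the square gives the pair term (\ref{e2}), a one-body term and
a constant. Through the units, $H$ depends on the density. It does not
depend on the temperature.

We parametrize the coupling by
\begin{equation}
\label{e7}
g=r(1-r),\qquad 1/2\le r<1\,.
\end{equation}
The constant $u_0$ contributes to the pressure but does not affect the
occupation numbers or $c_V$. It is fixed in Eq.~(\ref{e28}).

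\subsection{Partition sum}
\label{s2.2}
Let $M$ be the distribution function of a positive measure of mass $M_0$
on $[0,\Lambda]$, with absolutely continuous part $k^2n_k\,dk$. With
$s(n)=(1+n)\ln(1+n)-n\ln n$ we set
\begin{equation}
\label{e8}
U[M]=\int k^2\,dM-\frac g2\int_0^\Lambda\!dk\,(M-M_{\rm c})^2,\qquad
S[M]=\int_0^\Lambda\!dk\,k^2s(n_k)\,.
\end{equation}
We claim that the canonical free energy is
\begin{equation}
\label{e9}
-\lim_{N\to\infty}\frac{\theta}{N}\ln{\rm Tr}\,{\rm e}^{-H/\theta}
=u_0+\frac1{M_0}\min_M\big(U[M]-\theta S[M]\big).
\end{equation}

The admissible $M$ form a compact set in $L^1$, on which $U$ is
Lipschitz continuous. By Legendre duality, $S$ is the infimum of the
continuous functionals
$\int\varepsilon\,dM-\int dk\,k^2\ln(1-{\rm e}^{-\varepsilon})$ over
continuous $\varepsilon(k)>0$. Hence $S$ is upper semicontinuous and the
minimum exists.

Divide $[0,\Lambda]$ into shells of width $d$, and group the many-body
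states by the numbers $N_i$ of atoms in the shells. The number of groups
grows only as a power of $N$. Within a group, $\hat M$ varies by at most
$M_0d$ in $L^1$, so that $H=Nu_0+NU[\hat M]/M_0$ varies by
${\cal O}(Nd)$. If shell $i$ has $G_i$ levels, the logarithm of the
number of states in the group is
\[
\sum_i\ln\binom{N_i+G_i-1}{N_i}=\sum_iG_i\,s(N_i/G_i)+{\cal O}(\ln N).
\]
This gives Eq.~(\ref{e9}) up to ${\cal O}(d)$, with $n_k$ restricted to
be constant on each shell. Spreading an arbitrary $M$ evenly over the
levels of each shell changes $U$ by ${\cal O}(d)$. It does not lower
$S$, because $s$ is concave and increasing. Letting $d\to0$ proves
Eq.~(\ref{e9}).

The same count shows that states at a fixed $L^1$ distance from the
minimizers have an exponentially small weight. A unique minimizer
therefore gives the shell averages of $\langle n_{\bf k}\rangle$. It
also gives the condensate fraction $n_0/N=M(0)/M_0$, defined as the
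fraction of atoms with $|{\bf k}|<\epsilon$ when first $N\to\infty$ and
then $\epsilon\to0$.

\subsection{Occupation numbers}
\label{s2.3}
Let $M$ be a minimizer and $Z=M-M_{\rm c}$. The interaction term in $U$
is concave and thus lies below its tangent at $M$. Consequently $M$ also
minimizes the functional in which this term is replaced by the tangent.
That functional describes an ideal gas with the spectrum
$k^2+g\int_0^kZ\,dk'$. The slope of this spectrum is at least $(2-g)k$,
so condensation is possible only at $k=0$. It follows that
\[
n_k=n\big((k^2+X)/\theta\big),\qquad X(k)=\Delta+g\int_0^kZ\,dk',
\]
with a gap $\Delta\ge0$ and a condensate $\sigma=M(0)\ge0$, where
$\Delta\sigma=0$. Equivalently,
\begin{gather}
\label{e10}
X'=gZ,\qquad Z'=k^2\Big[n\big((k^2+X)/\theta\big)-n(k^2)\Big],\\
\label{e11}
X(0)=\Delta,\qquad Z(0)=\sigma,\qquad Z(\Lambda)=0\,.
\end{gather}
We label the two branches by a wave number $k_0$:
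\begin{equation}
\label{e12}
(\Delta,\sigma)=(k_0^2,0)\quad(\mbox{branch }+),\qquad
(\Delta,\sigma)=(0,k_0)\quad(\mbox{branch }-).
\end{equation}
The energy per particle is $e=u_0+U/M_0$. If $e_{\rm c}$ denotes its
value for $Z\equiv0$, a partial integration gives
\begin{equation}
\label{e13}
M_0\,(e-e_{\rm c})=-\int_0^\Lambda\!dk\,\Big(2kZ+\frac g2Z^2\Big).
\end{equation}

We will use $x=X/k^2$, $z=Z/k$, and the vector $y=(x,z)$. Since
$0<-n'(\varepsilon)\le1/\varepsilon^2$, Eq.~(\ref{e10}) implies
\begin{equation}
\label{e14}
{\rm sign}\,Z'={\rm sign}\,(t-x),\qquad |Z'|\le\frac{|t-x|}{1+x}\,.
\end{equation}

\section{Critical behavior}
\label{s3}
\subsection{State at the lambda point}
\label{s3.1}
Consider first $k_0=0$. Then $1+x\ge1-g/2\ge7/8$, so that $z$ is
bounded, and $\sup|x|\le\sup|z|/8$. Equation (\ref{e14}) gives
$\sup|z|\le(8|t|+\sup|z|)/7$, or
\begin{equation}
\label{e15}
\sup|z|\le4|t|/3\qquad(k_0=0).
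\end{equation}
For $t=0$ this forces $Z\equiv0$. For $t=0$ and $k_0>0$,
Appendix~\ref{A} shows that $Z(\Lambda)\ne0$ on both branches. Hence
$M_{\rm c}$ is the only minimizer at $T_\lambda$.

By compactness and semicontinuity, all minimizers tend to $M_{\rm c}$
for $t\to0$. Now $M_{\rm c}$ has no condensate, and its occupation
numbers are unbounded. Therefore $\sigma\to0$ and $\Delta\to0$. Near
$T_\lambda$ it thus suffices to study solutions with small $k_0$.

\subsection{Scaling solutions}
\label{s3.2}
For $t=0$ and small momenta, Eq.~(\ref{e10}) reduces to $X'=gZ$,
$Z'=-x/(1+x)$. With a dot for $k\,d/dk$, this reads
\begin{equation}
\label{e16}
\dot x=-2x+gz,\qquad \dot z=-x-z+h(x),\qquad h(x)=\frac{x^2}{1+x}\,.
\end{equation}
Let $y_\pm(k)$ be the solutions with the initial values (\ref{e12}) for
$k_0=1$. For other $k_0$ the solutions are $y_\pm(k/k_0)$.

In terms of $w=rz-x$, the linear part of Eq.~(\ref{e16}) is
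$\dot w=-(2-r)w$, $\dot z=-(1+r)z+w$. It has the basis
\begin{equation}
\label{e17}
y_1^0:\ (w,z)=(0,\;k^{-1-r}),\qquad
y_2^0:\ (w,z)=(k^{r-2},\;k^{-1-r}\ln_rk).
\end{equation}
Here $\ln_rk=(k^{2r-1}-1)/(2r-1)$, which means $\ln k$ for $r=1/2$. The
two exponents merge at $g=1/4$, as they do for the inverse square
potential in quantum mechanics (see, e.g., Ref.~\cite{ka09}). This is
the origin of the logarithm in Eq.~(\ref{e1}).

From now on, $\kappa$ is any number with $1<\kappa<2-r$. By
Appendix~\ref{A}, $y_\pm\to0$ for $k\to\infty$. Since this fixed point
is linearly stable, $y_\pm={\cal O}(k^{-\kappa})$ and
$h={\cal O}(k^{-2\kappa})$. Because $2\kappa>1+r$, variation of
constants yields
\begin{equation}
\label{e18}
y_\pm=a_\pm\,y_1^0+b_\pm\,y_2^0+{\cal O}(k^{-2\kappa})
\qquad(k\to\infty).
\end{equation}
The estimates are locally uniform in $r$, so that $a_\pm$ and $b_\pm$
are continuous in $r$. They do not depend on $\Lambda$.
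Appendix~\ref{A} also shows that
\begin{equation}
\label{e19}
b_+<0<b_-\,,\qquad \bar b_+<0<\bar b_-\,,\qquad\mbox{where}\quad
\bar b_\pm=b_\pm-(2r-1)a_\pm\,.
\end{equation}
The asymptotic form of $y_\pm(k/k_0)$ is $q\,y_1^0+p\,y_2^0$ with
\begin{equation}
\label{e20}
p=b_\pm k_0^{2-r},\qquad
q=k_0^{1+r}\big[a_\pm+b_\pm\ln_r(1/k_0)\big].
\end{equation}
Thus $p$ parametrizes both branches: $p<0$ means a gap and $p>0$ a
condensate. We define
\begin{equation}
\label{e21}
\nu=\frac1{2-r}\,,\qquad \alpha=2-3\nu=\frac{1-2r}{2-r}\,,\qquad
K_\pm=\ln|b_\pm|+\frac{3a_\pm}{2b_\pm}-3\,.
\end{equation}
Differentiating Eq.~(\ref{e20}) gives
\begin{equation}
\label{e22}
\frac{dq}{dp}=\left\{\begin{array}{ll}
\displaystyle\frac23\,\big(-\ln|p|+K_\pm+2\big) & (r=1/2)\\[4mm]
\displaystyle\frac1{2r-1}\bigg[1-(1-\alpha)\,
\frac{\bar b_\pm}{b_\pm}\,\Big|\frac p{b_\pm}\Big|^{-\alpha}\bigg]
& (r>1/2)\,.
\end{array}\right.
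\end{equation}

\subsection{Energy}
\label{s3.3}
For $k\gg k_0$, Eq.~(\ref{e10}) is close to its linearization,
\begin{equation}
\label{e23}
X'=gZ,\qquad Z'=-D\,(X-tk^2),\qquad
D(k)=\frac{k^2}{4\sinh^2(k^2/2)}\le\frac1{k^2}\,.
\end{equation}
Here $k^2D=1+{\cal O}(k^4)$, and the exponents in Eq.~(\ref{e17}) differ
by less than one. The Frobenius method therefore gives homogeneous
solutions $y_i=[1+{\cal O}(k^4)]\,y_i^0$, where the bracket is an
analytic matrix. There is also a particular solution $t\,y_t$ with
bounded $y_t$. Appendix~\ref{A} shows that $Z_1$ and $Z_1+(2r-1)Z_2$ are
positive on $(0,\Lambda]$. We may thus define
$Q(k)=\int_0^k2k'Z_1\,dk'$ and
\begin{equation}
\label{e24}
J=\int_0^\Lambda\!dk\,\frac{DQ}{Z_1^2}\,,\qquad
I=\int_0^\Lambda\!dk\,\frac{DQ^2}{Z_1^2}\,,\qquad
j=\frac{Z_2(\Lambda)}{Z_1(\Lambda)}\,.
\end{equation}
The numbers $J$, $I$ and $1+(2r-1)j$ are positive.

Consider the solution $y_{\rm lin}=q\,y_1+p\,y_2+t\,y_t$ of
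Eq.~(\ref{e23}). It satisfies
$(X_1Z_{\rm lin}-X_{\rm lin}Z_1)'=-tk^2Z_1'$. Since $X_1Z_2-X_2Z_1=1$,
we get $X_1Z_{\rm lin}-X_{\rm lin}Z_1=p+t(Q-k^2Z_1)$, and therefore
$(Z_{\rm lin}/Z_1)'=D\,(p+tQ)/Z_1^2$. Integration gives
\[
\frac{Z_{\rm lin}(\Lambda)}{Z_1(\Lambda)}=q+jp+Jt,\qquad
\int_0^\Lambda\!dk\,2kZ_{\rm lin}=Q(\Lambda)\,(q+jp+Jt)-Jp-It\,.
\]

Let $\delta=|t|+k_0^\kappa$. Appendix~\ref{B} proves that $Z(\Lambda)$
and $\int2kZ\,dk$ for the exact solution differ from these values by
${\cal O}(\delta^2)$, and that $\int Z^2dk={\cal O}(\delta^2)$. The
derivatives $k_0\,\partial/\partial k_0$ and $\partial/\partial t$ of
the errors are ${\cal O}(\delta^2)$ and ${\cal O}(\delta)$,
respectively. The condition $Z(\Lambda)=0$ and the energy (\ref{e13})
become
\begin{equation}
\label{e25}
Jt=-(q+jp)+{\cal O}(\delta^2),\qquad
M_0\,(e-e_{\rm c})=It+Jp+{\cal O}(\delta^2).
\end{equation}

For each small $p$, the first equation has exactly one small solution
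$t(p)$. It obeys $t={\cal O}(k_0^\kappa)$, so that
$\delta={\cal O}(|p|^{1-\epsilon})$. Here and below $\epsilon>0$ is
arbitrary. For $p\ne0$ we differentiate and use $c_V=de/dt$:
\begin{equation}
\label{e26}
\Gamma\equiv-J\,\frac{dt}{dp}=\frac{dq}{dp}+j
+{\cal O}(|p|^{1-\epsilon}),\qquad
M_0\,c_V=I-\frac{J^2}{\Gamma}+{\cal O}(|p|^{1-\epsilon}).
\end{equation}
For $p\to0$, $\Gamma$ tends to $+\infty$ if $r=1/2$, and to
$j+1/(2r-1)>0$ otherwise. Hence $t(p)$ is continuous and strictly
decreasing, with $t(0)=0$. The minimizer is therefore unique near
$T_\lambda$. It has a gap for $t>0$ and a condensate for $t<0$, and both
vanish continuously. This proves the first statement of the
Introduction.

\subsection{Specific heat}
\label{s3.4}
The free energy (\ref{e9}) is $k_{\rm B}T_\lambda(v)$ times a function
of $\theta$. It follows that $P=2k_{\rm B}T_\lambda\,e/(3v)\propto
T_\lambda^{5/2}e(\theta)$, and that the entropy per particle depends on
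$\theta$ only. Let $1+\tau$ be the ratio of $T$ to the transition
temperature at the same pressure. Then
$1+\tau=\theta\,(e/e_{\rm c})^{-2/5}$, and
\begin{equation}
\label{e27}
c_P=\frac{c_V}{1-2\theta c_V/(5e)}\,,\qquad
-v\Big(\frac{\partial P}{\partial v}\Big)_T
=\frac{5P}3\Big(1-\frac{2\theta c_V}{5e}\Big).
\end{equation}
A divergent $c_V$ would make the compressibility negative. As is well
known \cite{bu61}, a true divergence must be sought in $c_P$, and it
requires that the bulk modulus vanishes on the lambda line. We fix $u_0$
by
\begin{equation}
\label{e28}
e_{\rm c}=\frac{2I}{5M_0}\,.
\end{equation}
For $r=1/2$ this is the smallest value compatible with stability. The
ordinary IBG ($Z_1=1$, $\Lambda=\infty$) satisfies the same condition
with $u_0=0$.

Equations (\ref{e25}), (\ref{e26}) and (\ref{e28}) give
$1-2\theta c_V/(5e)=J^2/(I\Gamma)+{\cal O}(|p|^{1-\epsilon})$. The
compressibility is thus positive near the transition, and
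\begin{equation}
\label{e29}
\tau=-\frac JI\,p+{\cal O}(|p|^{2-\epsilon}),\qquad
c_P=\frac{I^2}{J^2M_0}\Big(\frac{dq}{dp}+j\Big)-\frac I{M_0}
+{\cal O}(|p|^{1-\epsilon}).
\end{equation}
We insert Eq.~(\ref{e22}). For $r=1/2$ we obtain Eq.~(\ref{e1}), with an
error ${\cal O}(|\tau|^{1-\epsilon})$ and with
\begin{equation}
\label{e30}
A=A'=\frac{2I^2}{3J^2M_0}\,,\qquad
R\equiv\frac{B'-B}{A}=K_--K_+\,.
\end{equation}
For $r>1/2$ we obtain
\begin{equation}
\label{e31}
c_P=\frac{A_\pm}{\alpha}\,|\tau|^{-\alpha}+B_0
+{\cal O}(|\tau|^{1-\epsilon}),\qquad
A_\pm=\frac{\nu(1-\alpha)}{M_0}\Big(\frac IJ\Big)^{2-\alpha}\,
\frac{\bar b_\pm}{b_\pm}\,|b_\pm|^\alpha .
\end{equation}
Both amplitudes are positive, and $B_0$ is the same on both sides. As
$r$ runs from $1/2$ to $1$, $\alpha$ runs from $0$ to $-1$. The measured
exponent corresponds to $r\approx0.5095$. From
$\bar b_\pm/b_\pm=1+\alpha a_\pm/(\nu b_\pm)$ it follows that
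\begin{equation}
\label{e32}
\lim_{\alpha\to0}\frac{1-A_+/A_-}{\alpha}=R\,.
\end{equation}
Thus $R$ is to be compared with the ratio
$R_\alpha=(1-A_+/A_-)/\alpha$ quoted in the literature.

\subsection{Exponents and amplitudes}
\label{s3.5}
Equations (\ref{e20}) and (\ref{e29}) give
$k_0\simeq|I\tau/(Jb_\pm)|^\nu$. Above the transition $Z'(0)=-1$, so
that $k^2+X=k_0^2+(1-g/2)k^2+{\cal O}(k^4)$. We define the second moment
correlation length by $1/n_k\propto1+(\xi k_\lambda k)^2+\ldots\,$. Then
\begin{equation}
\label{e33}
\frac{n_0}N=\frac{k_0}{M_0}\quad(\tau<0),\qquad
n_{k\to0}\simeq\frac1{k_0^2}\,,\quad
\xi\simeq\frac{\sqrt{1-g/2}}{k_\lambda k_0}\quad(\tau>0).
\end{equation}
The exponents of these three quantities are $2\beta=\nu$, $\gamma=2\nu$
and $\nu$. They satisfy $\alpha+2\beta+\gamma=2$ as well as
$\alpha=2-3\nu$.

For the rest of this section $r=1/2$. Two further standard ratios follow
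from Eqs.~(\ref{e5}), (\ref{e30}) and (\ref{e33}):
\begin{align}
\label{e34}
R_\xi^3&=\lim_{\tau\to0^+}\frac{A\tau^2\xi^3}{v}
=\Big(\frac78\Big)^{3/2}\frac{b_+^2}{3\pi^2}\,,\\
\label{e35}
R_c&=\lim_{\tau\to0^+}
\frac{A\tau^2\,n_{k\to0}(\tau)}{2\,n_0(-\tau)/N}
=\frac{(b_+^2\,b_-)^{2/3}}3\,.
\end{align}
The factor 2 converts $n_{k\to0}$ into the susceptibility of one real
field component. Appendix~\ref{C} proves the bounds
\begin{equation}
\label{e36}
\begin{array}{cc}
1.848<K_-<1.910,\quad & 0.139<b_-<0.146,\\[1mm]
-2.058<K_+<-1.958,\quad & 1.33<b_+^2<1.50\,.
\end{array}
\end{equation}
They imply Eq.~(\ref{e3}) and the intervals in the following table.

\begin{center}
\begin{tabular}{cccl}
\hline
 & Ref.~\cite{fl00} & this model & XY class\\
\hline
$\alpha$ & $0$ (log) & $0$ (log) & $-0.0151(3)$ \cite{ca06}\\
$\nu$ & $1$ & $2/3$ & $0.6717(1)$ \cite{ca06}\\
$2\beta$ & $1$ & $2/3$ & $0.6972(2)$ \cite{ca06}\\
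$\gamma$ & $2$ & $4/3$ & $1.3178(2)$ \cite{ca06}\\
$R$ & $-2.1$ & $3.80\ldots3.97$ & $4.01(5)$ \cite{ha06}\\
$R_\xi$ & & $0.332\ldots0.347$ & $0.3562(10)$ \cite{ha08}\\
$R_c$ & & $0.108\ldots0.122$ & $0.127(6)$ \cite{ca01}\\
\hline
\end{tabular}
\end{center}

\noindent
The values of $\nu$ and $\gamma$ for Ref.~\cite{fl00} are read off from
the occupation numbers used there. We add two comments.
\begin{enumerate}
\item
The experiment gives $R_\alpha=4.154(22)$ \cite{li03}, and
renormalization group perturbation theory gives $4.433(77)$ \cite{st03}.
Our value is 4 to 9\% below the experimental one. It is closer to the
Monte Carlo value in the table than the perturbative result is.
\item
Unlike the ratios, the amplitude $A$ depends on $\Lambda$. The choice
$\Lambda=3/2$ leaves about one level per atom, as in Debye's
prescription. It gives $0.68<A<0.94$ (Appendix~\ref{C}), to be compared
with $1.5$ in Ref.~\cite{fl00} and with the experimental value $0.63$
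quoted there. Since $A$ is continuous in $\Lambda$ and vanishes for
$\Lambda\to0$, the value $0.63$ is attained for some $\Lambda<3/2$.
\end{enumerate}

\section{Concluding remarks}
The assumptions of the model and their limitations are as follows.
\begin{enumerate}
\item
The Hamiltonian (\ref{e6}) is nonlocal, density dependent, and not
Galilean invariant. We make no statement about the superfluid density.
\item
The logarithm requires the two marginal values $g=1/4$ and (\ref{e28}).
The model can accommodate the measured $\alpha$ but does not predict it.
\item
At $T_\lambda$ the occupation numbers are those of the IBG. The
anomalous dimension is therefore $0$ instead of $0.038$, and the model
is not in the XY class.
\item
Uniqueness of the equilibrium state and positivity of the
compressibility have been shown near the lambda line only.
\end{enumerate}
From this Hamiltonian we have obtained, without further assumptions:
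\begin{enumerate}
\item
the exact free energy, and a continuous condensation at the IBG
temperature;
\item
a logarithmic specific heat with $A=A'$ and a jump of the observed sign
and approximate size, together with a family of cusps $-1<\alpha<0$;
\item
exponents that obey the scaling laws, and three amplitude ratios that
lie within 15\% of the XY values without having been fitted.
\end{enumerate}

\appendix
\section{Sign of $Z$}
\label{A}
We treat Eq.~(\ref{e10}) at $t=0$ and Eq.~(\ref{e16}) together. Only
$X'=gZ$ and the property (\ref{e14}) are used, and these hold in both
cases. Let $\varrho$ be $r$ or $1-r$, so that $g=\varrho(1-\varrho)$.
The function $W=k^{-\varrho}(\varrho kZ-X)$ satisfies
\begin{equation}
\label{a1}
W'=\varrho\,k^{1-\varrho}\,(Z'+x).
\end{equation}

{\em Branch $-$.} For small $k>0$, both $X$ and $W$ are positive. As
long as $X>0$ we have $Z'+x\ge h(x)>0$. Then $W$ increases,
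$Z>X/(\varrho k)>0$, and $X$ increases. Hence $X$, $Z$ and $W$ stay
positive for all $k$, and $Z$ decreases.

{\em Branch $+$.} While $X>0$, $Z$ decreases from zero with $|Z'|<1$. If
$X$ has no zero in the range considered, then $Z<0$ there. Otherwise let
$k_1$ be its first zero; for Eq.~(\ref{e16}) it exists because $X$ is
decreasing and concave. Write $Z(k_1)=-\zeta k_1$ with $0<\zeta<1$, and
$s=k/k_1$. Beyond $k_1$, and as long as $Z<0$, we have $X<0$ and
$|Z|\le\zeta k_1$. Therefore
\[
|x|\le g\zeta\,\frac{s-1}{s^2}\le\frac\zeta{16}\,,\qquad
Z'+x\le\frac{x^2}{1-\zeta/16}\,.
\]
We integrate Eq.~(\ref{a1}), using
$\int_1^\infty ds\,s^{-3-\varrho}(s-1)^2
=2/[\varrho(1+\varrho)(2+\varrho)]$:
\begin{equation}
\label{a2}
W\le-\varrho\,\zeta k_1^{2-\varrho}\bigg[1-
\frac{2g^2}{\varrho(1+\varrho)(2+\varrho)}\,
\frac{\zeta}{1-\zeta/16}\bigg].
\end{equation}
Since $g^2/\varrho\le1/4$, the bracket exceeds $11/15$. Thus
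$\varrho kZ<X<0$, and $Z$ cannot return to zero.

For Eq.~(\ref{e16}), $Z$ is bounded on both branches, which gives
$y_\pm={\cal O}(1/k)$. By Eq.~(\ref{e18}), $W$ tends to $b_\pm$ for
$\varrho=r$ and to $\bar b_\pm$ for $\varrho=1-r$. This proves
Eq.~(\ref{e19}).

{\em Linear solutions.} The homogeneous solutions $Z_1$ and
$Z_1+(2r-1)Z_2$ of Eq.~(\ref{e23}) start as $k^{-\varrho}$, with
$\varrho=r$ and $\varrho=1-r$, respectively. Initially $X>0$, and
$W={\cal O}(k^{5-2\varrho})$ vanishes at $k=0$. While $X>0$ we have
$Z'+x=(1-k^2D)\,x\ge0$. As on branch $-$, it follows that $W\ge0$, $X>0$
and $Z>0$ throughout.

\section{Error estimates}
\label{B}
We solve Eq.~(\ref{e10}) with the initial values (\ref{e12}) for small
$k_0$ and $t$, without imposing $Z(\Lambda)=0$. The letter $C$ denotes
constants independent of $k_0$ and $t$. Write
$Z'=-D\,(X-tk^2)+\tilde h$. Since $n(\varepsilon)-1/\varepsilon$ is
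analytic at $\varepsilon=0$, we have for $k\le\Lambda$ and small $x$
and $t$
\begin{equation}
\label{b1}
Z'=-\frac{x}{1+x}+{\cal O}(|t|+k^2|x|),\qquad
\tilde h=h(x)+{\cal O}(|tx|+|t|^2+k^2|x|^2).
\end{equation}
If $k_0=0$, then $\tilde h={\cal O}(t^2)$ by Eq.~(\ref{e15}). The
argument leading to Eq.~(\ref{e15}), applied to $y-ty_t$, gives
$y=ty_t+{\cal O}(t^2)$, as required. Now let $k_0>0$.

{\em Small momenta.} Fix $s_1$ so large that $y_\pm(s)$ is small for
$s\ge s_1$. Substitute $k=k_0s$, $X=k_0^2\tilde X$ and $Z=k_0\tilde Z$.
On $0\le s\le s_1$ the equations then depend analytically on $k_0^2$ and
$t$, and they reduce to Eq.~(\ref{e16}) when both vanish. Picard
iteration applies also at $s=0$ on branch $-$, because
\[
\frac{s^2}{s^2+\tilde X}=\frac{s}{s+(g/s)\int_0^s\tilde Z\,ds'}
\]
is Lipschitz continuous in $\tilde Z$ near $\tilde Z=1$. Hence
$y(k_0s_1)=y_\pm(s_1)+{\cal O}(|t|+k_0^2)$.

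{\em Larger momenta.} For $k_0s_1\le k\le\Lambda$ set
$\mu=(k_0/k)^\kappa$ and $d=y(k)-y_\pm(k/k_0)$. Then
$|y_\pm(k/k_0)|\le C\mu$. The linear part of Eq.~(\ref{e16}) propagates
from $k'$ to $k>k'$ with a norm of at most $C(k'/k)^\kappa$. The
function $f=|t|+k^2\mu$ is increasing and ${\cal O}(\delta)$. Equation
(\ref{b1}) therefore gives
\[
|d(k)|\le Cf(k)+C\int_{k_0s_1}^k\frac{dk'}{k'}
\Big(\frac{k'}k\Big)^{\kappa}\Big[(\mu+k'^2)\,|d|+|d|^2\Big].
\]
As long as $|d|^2\le f$, the last term can be absorbed into $Cf$. Since
$\int(\mu+k^2)\,dk/k$ is bounded, Gronwall's inequality then gives
$|d|\le Cf$. For small $\delta$ this maintains $|d|^2<f$ up to
$k=\Lambda$.

{\em Coefficients.} Let $G=(y_1,y_2)$ and $G_0=(y_1^0,y_2^0)$ be the
fundamental matrices, and choose $\kappa'$ with $\kappa<\kappa'<2-r$.
For $k\le\Lambda$ both matrices are ${\cal O}(k^{\kappa-3})$, and their
inverses are ${\cal O}(k^{\kappa'})$. Write
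\[
y=G\,c(k)+t\,y_t\,,\qquad y_\pm(k/k_0)=G_0\,c_0(k)\,.
\]
Then $\dot c=G^{-1}(0,\tilde h)$ and $\dot c_0=G_0^{-1}(0,h(x_\pm))$.
From Eq.~(\ref{b1}), $|d|\le Cf$ and $G=[1+{\cal O}(k^4)]\,G_0$ we find
\[
|\dot c-\dot c_0|\le Ck^{\kappa'}\big(|t|^2+|t|\mu+k^2\mu^2\big).
\]
The integral of this bound over $dk/k$ is ${\cal O}(\delta^2)$, and so
is $c-c_0$ at $k=k_0s_1$. By Eq.~(\ref{e18}),
$G_0\,[c_0-(q,p)]={\cal O}(\mu^2)$. Therefore
\begin{equation}
\label{b2}
|y-y_{\rm lin}|\le C\big(\delta^2k^{\kappa-3}+\mu^2\big),\qquad
|y|\le C(|t|+\mu).
\end{equation}
At $k=\Lambda$ this is the required estimate for $Z(\Lambda)$. Because
$2\kappa<3$, integration with the weight $k^2dk$ gives the estimates for
$\int2kZ\,dk$ and $\int Z^2dk$. The range $k<k_0s_1$ contributes only
${\cal O}(k_0^3)$ to these integrals and to $\int2kZ_{\rm lin}\,dk$.

{\em Derivatives.} Replace $k_0$ in the initial values by $\lambda k_0$,
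with complex $\lambda$ in a small fixed disk around 1, and let $t$ be
complex. The above estimates involve only absolute values and remain
valid uniformly. The error terms are holomorphic in $\lambda$ and $t$,
with $(q,p)$ given by the continuation of Eq.~(\ref{e20}). Cauchy's
inequality, on a fixed circle in $\lambda$ and on a circle of radius
$\delta$ in $t$, yields the bounds on the derivatives stated in
Sec.~\ref{s3.3}.

\section{Evaluation of the amplitudes}
\label{C}
Let $r=1/2$. Equation (\ref{e16}) becomes $\dot x=(w-3x)/2$,
$\dot w=(h-3w)/2$. For $\varphi=x/w$ and $K=\ln|w|+3\varphi$ we find
\begin{equation}
\label{c1}
\dot\varphi=\frac12\Big(1-\frac{\varphi^2x}{1+x}\Big),\qquad
\dot K=\frac{\varphi(1-3\varphi)}2\,\frac x{1+x}
=\frac{\varphi^2\dot x}{1+x}\,.
\end{equation}
Since $z/w=2+2\varphi$, Eq.~(\ref{e18}) shows that $K\to K_\pm$ and
$k^{3/2}w\to b_\pm$ for $k\to\infty$.

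\subsection*{Branch $-$}
For $k\to0$ we have $x\simeq w\simeq1/(4k)$ and $\varphi\to1$. Because
$\dot\varphi>0$ whenever $0<\varphi\le1$, it follows that $\varphi>1$.
Then $x$ decreases from $\infty$ to $0$, and we may use
$\omega=\ln(1+1/x)$ as the variable:
\begin{equation}
\label{c2}
\frac{d\varphi}{d\omega}=\Psi(\varphi)\equiv
\frac{\varphi\,({\rm e}^\omega-\varphi^2)}
{(3\varphi-1)({\rm e}^\omega-1)}\,,\qquad\varphi(0)=1\,.
\end{equation}
For $\varphi\ge1$, $\Psi$ is decreasing in $\varphi$. We integrate
$dK/dx=\varphi^2/(1+x)$ and
$d\ln(k^{3/2}w)/dx=-\varphi^2/[(3\varphi-1)(1+x)]$, starting from
$K\simeq\ln x+3$ and $k^{3/2}w\simeq1/(8\sqrt x)$. This gives
\begin{equation}
\label{c3}
K_-=3-\int_0^\infty\!d\omega\,\frac{\varphi^2-1}{{\rm e}^\omega-1}\,,
\qquad
\ln(8b_-)=\int_0^\infty\!d\omega\,\frac{2\varphi-1}{6\varphi-2}\;
\frac{\varphi-1}{{\rm e}^\omega-1}\,.
\end{equation}

We compare $\varphi$ with $\bar\varphi=1+\omega/4+\omega^2/48$.
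Expansion of the residual yields
\[
(3\bar\varphi-1)({\rm e}^\omega-1)
\big[\bar\varphi'-\Psi(\bar\varphi)\big]
=\sum_{l\ge4}f_l\,\frac{\omega^l}{l!}\,,
\]
with $f_4=1/12$, $f_5=41/128$, $f_6=557/768$, and
\[
f_l=-\frac12+\frac l{48}+\frac{5l(l-1)}{192}+\frac{l(l-1)(l-2)}{384}
\qquad(l\ge7).
\]
All $f_l$ are positive. They do not exceed the corresponding
coefficients of $(2+3\omega/4)({\rm e}^\omega-1)\,\omega^3/576$, which
are $1/12$ for $l=4$ and $l(l-1)(l-2)(3l-1)/2304$ for $l\ge5$. Thus
$0\le\bar\varphi'-\Psi(\bar\varphi)\le\omega^3/576$. Since $\Psi$ is
decreasing, we conclude that
\begin{equation}
\label{c4}
0\le\bar\varphi-\varphi\le\omega^4/2304\,.
\end{equation}
The moments $\int_0^\infty d\omega\,\omega^l/({\rm e}^\omega-1)$ equal
$l!$ times Riemann's zeta function at $l+1$. With this weight, the
integrals of $\bar\varphi^2-1$ and of $\bar\varphi\,\omega^4/1152$ are
$1.1513\ldots$ and $0.0612\ldots\,$. This gives the bounds on $K_-$. The
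integral of $\varphi-1$ lies between $0.450$ and $0.462$, and
$(2\varphi-1)/(6\varphi-2)$ lies between $1/4$ and $1/3$. This gives the
bounds on $b_-$.

\subsection*{Branch $+$}
Up to the zero $k_1$ of $X$ we use $u=1-X\in[0,1]$ as the variable:
\begin{equation}
\label{c5}
\frac{dk}{du}=\frac4{|Z|}\,,\qquad
Z^2=8\int_0^u\!du'\,\frac{1-u'}{k^2+1-u'}\,.
\end{equation}
For small $u$ one finds $k^2=8u+32u^2/3+\ldots\,$. The trial function
$\tilde k_c=(8u+cu^2)^{1/2}$ satisfies the first equation with
$Z^2=F_c$. Inserted into the second one, it gives $Z^2=\hat F_c$. Here
\[
F_c=8\int_0^u\frac{du'}{(1+cu'/4)^3}\,,\qquad
\hat F_c=8\int_0^u\!du'\,\frac{1-u'}{1+7u'+cu'^2}\,.
\]
For $c=10$ we have $\hat F_{10}<F_{10}$, because
\[
1+7u+10u^2-(1-u)(1+5u/2)^3=\frac u8\,(4-10u+25u^2+125u^3)>0\,.
\]
For $c=12$, the derivative of $\hat F_{12}-F_{12}$ has the sign of
$1+3u-9u^2$, which changes once from plus to minus. At $u=1$ we have
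$\hat F_{12}=10\ln5-(32/3)\ln4>1.307$ and $F_{12}=5/4$. Hence
$\hat F_{12}>F_{12}$ on $(0,1]$.

The inequalities $\tilde k_{10}<k<\tilde k_{12}$ hold for small $u$. As
long as they hold,
\[
F_{12}<\hat F_{12}<Z^2<\hat F_{10}<F_{10}\,,
\]
and thus $d\tilde k_{10}/du<dk/du<d\tilde k_{12}/du$. They therefore
persist up to $u=1$. With $\hat F_{10}(1)=(16/5)\ln6-4\ln3<1.340$ we
obtain
\begin{equation}
\label{c6}
18<k_1^2<20,\qquad 1.307<\zeta^2k_1^2<1.340,\qquad
0.2556<\zeta<0.2729\,.
\end{equation}

For $k>k_1$ let $\ell=\ln(k/k_1)$. The function $W=k^{3/2}w$ is
increasing, and the bracket in Eq.~(\ref{a2}) now exceeds $0.98$. Hence
\begin{equation}
\label{c7}
0.98\,\zeta/2<{\rm e}^{3\ell/2}\,|w|\le\zeta/2\,.
\end{equation}
Together with Eq.~(\ref{c6}), this gives the bounds on $b_+^2$. The
equation for $\dot x$ then yields
$|x|\le(\zeta/4)\,\ell\,{\rm e}^{-3\ell/2}$ and
$0\le\varphi\le\ell/1.96$.

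At $k_1$ we have $K=\ln(\zeta/2)$. By Eq.~(\ref{c1}), the remaining
change of $K$ equals $-\int d\ell\,2\varphi\dot\varphi\ln(1+x)$. This is
positive, because $x<0$ and $\dot\varphi>0$. On the other hand,
$\dot K\le3\varphi^2|x|/1.96$, so the change is at most
\[
\frac{3\zeta}{4\,(1.96)^3}\int_0^\infty\!d\ell\,\ell^3\,
{\rm e}^{-3\ell/2}<0.033\,.
\]
This gives the bounds on $K_+$ and completes the proof of
Eq.~(\ref{e36}).

\subsection*{The amplitude $A$}
For $k\le3/2$ the alternating series of $k^2D$ gives
$1-k^4/12\le k^2D\le1-k^4/12+k^8/240$. Write $Z_1=\chi/\sqrt k$ and
$X_1/Z_1=k\,(1/2-\vartheta)$. By Appendix~\ref{A}, $0\le\vartheta<1/2$.
Equation (\ref{e23}) becomes
\[
\dot\vartheta=(1-k^2D)(1/2-\vartheta)^2-\vartheta^2,\qquad
\dot\chi/\chi=1/2-k^2D\,(1/2-\vartheta).
\]
It follows that $\vartheta\le k^4/192$, that $\chi$ increases, and that
$0\le\ln\chi\le3k^4/256$. Hence $1\le3Q/(4k^{3/2})\le\chi$, and for
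$l=1,2$,
\[
1-\frac{41k^4}{384}\le
\frac{k\,DQ^l}{Z_1^2\,(4k^{3/2}/3)^l}\le
1-\frac{k^4}{12}+\frac{k^8}{240}\,.
\]
With $I=(16/27)\Lambda^3\hat I$ and $J=(8/9)\Lambda^{3/2}\hat J$,
Eq.~(\ref{e30}) reads $A=8\Lambda^3\hat I^2/(27M_0\hat J^2)$. For
$\Lambda\to0$ this behaves as $8\Lambda^2/27$. For $\Lambda=3/2$,
integration of the polynomials gives $0.768<\hat I<0.849$ and
$0.852<\hat J<0.902$. The series $k^2n(k^2)=1-k^2/2+k^4/12-k^8/720+\ldots$
gives $1.058<M_0<1.065$. Therefore $0.68<A<0.94$.

\end{document}
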